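\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{A short proof of scattering for the radial, defocusing, cubic wave equation at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that the defocusing cubic wave equation on $\R^{1+3}$ is globally well-posed and scattering for radial data in $\dot H^{1/2} \times \dot H^{-1/2}$. The proof is a single induction on the size of the data, and it gives an explicit bound on the $L^4_{t,x}$ norm of the solution.

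\section{Introduction}
The subject of this paper is the initial value problem
\begin{equation}\label{nlw}
u_{tt} - \Delta u + u^3 = 0, \qquad u(0) = u_0, \qquad u_t(0) = u_1,
\end{equation}
for a real valued function $u$ on $\R \times \R^3$. The scaling $u \mapsto \lambda u(\lambda t, \lambda x)$ preserves both the equation and the norm of the data in the Hilbert space
\[
\cH = \dot H^{1/2}(\R^3) \times \dot H^{-1/2}(\R^3).
\]
Lindblad and Sogge \cite{LS} showed that (\ref{nlw}) is locally well-posed in $\cH$ and ill-posed at lower regularity. We use the following terminology for the global problem.

\begin{definition}[Global well-posedness]
Problem (\ref{nlw}) is globally well-posed for a class of data in $\cH$ if each datum in the class has a unique solution with $(u,u_t) \in C(\R;\cH)$ and $u \in L^4_{t,loc} L^4_x$, which depends continuously on the datum in these spaces.
\end{definition}

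\begin{definition}[Scattering]
A global solution $u$ scatters if there are solutions $u^{\pm}$ of the free wave equation such that $(u - u^{\pm}, u_t - u_t^{\pm})(t) \to 0$ in $\cH$ as $t \to \pm\infty$.
\end{definition}

The conserved energy $\int \frac12 u_t^2 + \frac12 |\nabla u|^2 + \frac14 u^4 \, dx$ makes smooth solutions global \cite{J}. However, it may be infinite for data in $\cH$, and it does not control the critical norm. Kenig, Ponce and Vega \cite{KPV} obtained global solutions in $H^s \times H^{s-1}$ for $s > \frac34$. Dodson and Lawrie \cite{DL} proved that a radial solution scatters if it stays bounded in $\cH$. Dodson \cite{D} then settled the radial problem, proving the following theorem with an unspecified function $f$. We write $\exp_m$ for the $m$-fold iterate of the exponential.

\begin{theorem}\label{main}
Problem (\ref{nlw}) is globally well-posed for radial data in $\cH$, and every such solution scatters. There is a function $f : [0,\infty) \to [0,\infty)$ such that
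\begin{equation}\label{bound}
\| u \|_{L^4(\R \times \R^3)} \le f(\| u_0 \|_{\dot H^{1/2}} + \| u_1 \|_{\dot H^{-1/2}}).
\end{equation}
One may take $f(A) = \exp_m(1)$, where $m = \lceil C(1+A)^4 \rceil$ and $C$ is an absolute constant.
\end{theorem}

The proof in \cite{D} has three stages. First, $u$ is split into a small high frequency solution $w$ and a finite energy remainder $v$. The energy of $v$, corrected by three Morawetz potentials and by $\int v^3 w$, is estimated using weighted Littlewood--Paley theory, which gives global existence. Next, the data are transferred to a hyperboloid, and the argument is repeated in the hyperbolic coordinates of \cite{Shen} to give scattering. Finally, a profile decomposition gives the existence of $f$. In dimensions $d \ge 4$, Dodson \cite{D3} later used the conformal energy in place of hyperbolic coordinates, again followed by a profile decomposition. Global existence outside a ball was recently proved by Lin \cite{Lin} for the cubic equation and by Xu \cite{Xu} for higher powers.\medskip

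Here the three stages are replaced by one energy inequality and an induction. We work on the cylinder $\R \times S^3$, where all of Minkowski space lies in a time interval of length $2\pi$. A bound on the energy of $v$ is then already a global $L^4$ bound. The proof rests on two observations.

The first is that $w$ need not be small. If the data for $w$ lie above frequency $N$, then $w$ gains a factor $N^{-1/10}$ at regularity $\dot H^{2/5}$. With this gain, one multiplier and H\"older's inequality show that the energy $E$ of $v$ obeys a \emph{linear} Gronwall inequality for as long as $E \le N$. It is therefore enough that $E/N$ be small initially, and the pigeonhole principle provides such an $N$ of controlled size.

The second is that, unless the free evolution is small, a time translation and a dilation put a definite part of the critical norm in the first Fourier mode on the cylinder. The data for $w$ are then smaller than the data for $u$, so the bound on $w$ comes from an induction hypothesis.\medskip

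\noindent \textbf{Remark:} Many of the ingredients are borrowed. Fourier truncation is due to Bourgain \cite{B1}, and was applied to (\ref{nlw}) in \cite{KPV}, \cite{GP}. The splitting $u = v + w$ used here, and the idea of adding Morawetz \cite{M} and local energy multipliers to the energy of $v$, come from \cite{D}. A bootstrap for a superlinear energy inequality appears in \cite{D2}, \cite{Xu} for powers $3 < p < 5$. The use of the Penrose compactification for global existence goes back to Christodoulou \cite{C}, and de Suzzoni \cite{dS} applied it to rough random data. The induction is modelled on Bourgain's induction on energy \cite{B2}, and the pigeonholing of a frequency is familiar from \cite{CKSTT}. Lemma \ref{inverse} is an elementary radial case of the refined Strichartz estimates of \cite{BG}, \cite{R}, and Lemma \ref{free} is a version on $S^3$ of an estimate of Sterbenz \cite{St}.\medskip

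The only results used without proof are the $L^4$ Strichartz estimate, the inequalities of Hardy and Sobolev, and the global existence of smooth solutions. Constants $c$, $C$ and implicit constants are absolute.

\section{Local well-posedness}
The estimate of Strichartz \cite{Str} states that for any interval $I$ and $t_0 \in I$,
\begin{equation}\label{strichartz}
\| u \|_{L^4(I \times \R^3)} + \| (u,u_t) \|_{L^\infty(I;\cH)} \lesssim \| (u,u_t)(t_0) \|_{\cH} + \| u_{tt} - \Delta u \|_{L^{4/3}(I \times \R^3)}.
\end{equation}
It has three standard consequences for solutions of (\ref{nlw}); see \cite{LS}.
\begin{enumerate}
\item[(a)] There is $\epsilon_0 \in (0,\frac12]$ such that if the free evolution of the data has $L^4_{t,x}$ norm at most $\epsilon_0$, then $\| u \|_{L^4_{t,x}} \le 2\epsilon_0$.
\item[(b)] If two solutions have $L^4(I \times \R^3)$ norm at most $M$, then the left side of (\ref{strichartz}) for their difference is at most $C(M)$ times the distance in $\cH$ between their data.
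\item[(c)] A global solution in $L^4(\R \times \R^3)$ scatters.
\end{enumerate}
Indeed, (a) is a continuity argument, (b) follows by cutting $I$ into intervals on which both norms are small, and (c) holds because $u^3 \in L^{4/3}$. In view of (b), it will suffice to bound smooth solutions. We parametrize these by functions on the circle.\medskip

Let $G(\alpha) = \sum_n \hat G(n) e^{in\alpha}$ be smooth, real valued and $2\pi$-periodic, and let
\[
\| G \|_{\dot H^s}^2 = 2\pi \sum_{n \ne 0} |n|^{2s} |\hat G(n)|^2, \qquad D(G) = \| G \|_{\dot H^{1/2}}^2.
\]
With $r = |x|$, define the free wave
\begin{equation}\label{profile}
L^G(t,x) = \frac{F(t+r) - F(t-r)}{r}, \qquad F(y) = G(2 \arctan y).
\end{equation}
Let $u^{G,t_0}$ be the solution of the cubic equation with the same Cauchy data as $L^G$ at time $t_0$. These data are smooth, and they and their derivatives are $O(r^{-2})$. Thus $u^{G,t_0}$ is smooth, global and of finite energy \cite{J}. All radial Schwartz data at $t_0 = 0$ arise in this way, from the Schwartz function
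\[
F(y) = \tfrac12 \, y \, u_0(|y|) + \tfrac12 \int_{-\infty}^y y' u_1(|y'|) \, dy'.
\]

Let $U$ be the Poisson extension of $F$ to the upper half plane. It is the harmonic extension of $G$ to the disc, composed with the map $z \mapsto \frac{1+iz}{1-iz}$. This map sends $i$ to $0$, with derivative of modulus $\frac12$ there. Since the Dirichlet integral is conformally invariant,
\begin{equation}\label{dirichlet}
D(G) = \iint |\nabla U|^2 = \| F \|_{\dot H^{1/2}(\R)}^2, \qquad |\hat G(1)| = |\nabla U(i)|.
\end{equation}
For radial $g$ we have $\| g \|_{\dot H^s(\R^3)}^2 = 2\pi \| y g(|y|) \|_{\dot H^s(\R)}^2$. Splitting $F(t_0 + \cdot)$ into its odd and even parts therefore gives
\begin{equation}\label{norm}
\| (L^G, L^G_t)(t_0) \|_{\cH}^2 = 8\pi D(G).
\end{equation}

\begin{lemma}\label{inverse}
We have
\[
\| L^G \|_{L^4(\R \times \R^3)}^4 \lesssim D(G) \sup_{y \in \R, \, \lambda > 0} \lambda^2 |\nabla U(y + i\lambda)|^2.
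\]
\end{lemma}
\emph{Proof:} Integrate $\nabla U$ along the segments joining $t \pm r$ to $t + ir$. By Minkowski's inequality,
\[
\| F(t+r) - F(t-r) \|_{L^4_t} \lesssim \int_0^r \| \nabla U(\cdot + i\lambda) \|_{L^4(\R)} \, d\lambda.
\]
Hardy's inequality $\int_0^\infty (\int_0^r g)^4 r^{-2} dr \le 4^4 \int_0^\infty \lambda^2 g^4 d\lambda$ then gives
\[
\| L^G \|_{L^4}^4 = 4\pi \int_0^\infty \| F(t+r) - F(t-r) \|_{L^4_t}^4 \frac{dr}{r^2} \lesssim \iint \lambda^2 |\nabla U(y + i\lambda)|^4 \, dy \, d\lambda.
\]
Now use (\ref{dirichlet}). $\Box$

\begin{corollary}\label{normalize}
Suppose $D(G) \le A^2$ and $\| u^{G,t_0} \|_{L^4([t_0,\infty) \times \R^3)} > 1$. Then, after changing $G$ and $t_0$ in a way that preserves both this norm and $D(G)$, we have $|\hat G(1)| \ge c/A$.
\end{corollary}
\emph{Proof:} By (a) and Lemma \ref{inverse}, $\lambda |\nabla U(y_0 + i\lambda)| \ge c/A$ for some $y_0$ and $\lambda$. Replace $u$ by $\lambda u(y_0 + \lambda t, \lambda x)$. This replaces $t_0$ by $(t_0 - y_0)/\lambda$ and $U(z)$ by $U(y_0 + \lambda z)$. The new $G$ is the old one composed with a M\"obius transformation of the circle, so it is smooth. The claim follows from (\ref{dirichlet}). $\Box$

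\section{Strichartz estimates on the sphere}
Define the Penrose coordinates $(\tau,\theta)$, and the function $\rho$, by
\[
t \pm r = \tan \frac{\tau \pm \theta}{2}, \qquad \rho = \sin\theta.
\]
They map the half plane $r \ge 0$ onto the triangle $0 \le \theta < \pi - |\tau|$. Since $2r \cos\frac{\tau+\theta}{2} \cos\frac{\tau-\theta}{2} = \rho$, the chain rule gives
\[
r^2 (\partial_t^2 - \partial_r^2) = \rho^2 (\partial_\tau^2 - \partial_\theta^2), \qquad \frac{dt \, dr}{r^2} = \frac{d\tau \, d\theta}{\rho^2}.
\]
Hence, if $u$ is a radial solution, then $\psi = ru$ vanishes at $\theta = 0$ and satisfies
\begin{equation}\label{strip}
\psi_{\tau\tau} - \psi_{\theta\theta} + \frac{\psi^3}{\rho^2} = 0, \qquad u^4 \, dx \, dt = 4\pi \frac{\psi^4}{\rho^2} \, d\theta \, d\tau.
\end{equation}
The free wave $rL^G$ becomes
\[
\ell^G(\tau,\theta) = G(\tau+\theta) - G(\tau-\theta),
\]
which is defined on the whole strip $0 \le \theta \le \pi$ and vanishes on both sides.

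For a function $g = \sum_{n \ge 1} g_n \sin n\theta$ on $(0,\pi)$, let
\[
\| g \|_q^q = \int_0^\pi |g/\rho|^q \rho^2 \, d\theta, \qquad \| g \|_{H^s}^2 = \sum_{n \ge 1} n^{2s} |g_n|^2.
\]
Up to constants, these are the $L^q(S^3)$ and $H^s(S^3)$ norms of the zonal function $g/\rho$, because $\sin n\theta/\sin\theta$ is an eigenfunction of $1 - \Delta_{S^3}$ with eigenvalue $n^2$. The Sobolev inequality on $S^3$ and its dual give, for $q = 5, 6$,
\begin{equation}\label{sobolev}
\| g \|_6 \lesssim \| g \|_{H^1}, \qquad \| g \|_{H^{-3/q}} \lesssim \| g \|_p, \quad \frac1p = \frac12 + \frac1q.
\end{equation}

\begin{lemma}\label{free}
Let $q \in \{5,6\}$ and $s = 1 - \frac3q$. Then
\[
\int_{-\pi}^{\pi} \| \ell^G(\tau) \|_q^2 \, d\tau \lesssim \| G \|_{\dot H^s}^2.
\]
\end{lemma}
\emph{Proof:} Since $\ell^G(\tau,\pi-\theta) = -\ell^G(\tau+\pi,\theta)$, it suffices to treat $\theta \le \frac\pi2$. We use the Sobolev inequality on an interval $I$ in the scale invariant form
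\[
\| G - G_I \|_{L^q(I)}^2 \lesssim \int_I \int_I \frac{|G(\alpha) - G(\beta)|^2}{|\alpha - \beta|^{2 - 2/q}} \, d\alpha \, d\beta,
\]
where $G_I$ is the mean of $G$ on $I$; see \cite[Theorem 6.7]{DPV}. Decompose into the regions $\frac R2 < \theta \le R$, where $R = 2^{-j}\pi$ and $j \ge 1$, and put $I = [\tau - R, \tau + R]$. As $q \ge 2$, the contribution of $\theta \le \frac\pi2$ to $\| \ell^G(\tau) \|_q^2$ is at most a constant times
\[
\sum_R R^{\frac4q - 2} \| G - G_I \|_{L^q(I)}^2.
\]
A given pair $\alpha$, $\beta = \alpha + z$ lies in $I$ only if $|z| \le 2R$, and then for a set of $\tau$ of length at most $2R$. Integrating in $\tau$ therefore gives the bound
\[
\int_{-\pi}^{\pi} \frac{\| G(\cdot + z) - G \|_{L^2(-\pi,\pi)}^2}{|z|^{2 - 2/q}} \sum_{R \ge |z|/2} R^{\frac4q - 1} \, dz \lesssim \int_{-\pi}^{\pi} \frac{\| G(\cdot + z) - G \|_{L^2(-\pi,\pi)}^2}{|z|^{1 + 2s}} \, dz,
\]
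where we used $q > 4$. By Plancherel's theorem this is $O(\| G \|_{\dot H^s}^2)$. $\Box$\medskip

Now fix an initial time $t_0$. The half line $t = t_0$ becomes a graph $\tau = \sigma(\theta)$, $0 \le \theta < \pi$, with $|\sigma'| \le 1$ and $\sigma(\theta) \to 0$ as $\theta \to \pi$. For $\sigma(0) < X < \pi$, let
\[
\Omega = \{ (\tau,\theta) : \sigma(\theta) \le \tau \le X - \theta \}.
\]
This is the truncated backward light cone $\{ t \ge t_0, \ t + r \le \tan\frac X2 \}$. It is compact in Minkowski space, so no regularity at infinity will be needed, and it increases to $\{ t \ge t_0 \}$ as $X \to \pi$. No constant below depends on $t_0$ or $X$. For a nonlinear wave $\chi$, the notation $\| \chi(\tau) \|_q$ will mean the norm of $(1_\Omega \chi)(\tau,\cdot)$.

\begin{lemma}\label{persist}
Let $\chi = r u^{G,t_0}$, and suppose $\| u^{G,t_0} \|_{L^4([t_0,\infty) \times \R^3)} \le M$, where $M \ge 1$. Then for $q \in \{5,6\}$ and $s = 1 - \frac3q$,
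\[
\int_{-\pi}^{\pi} \| \chi(\tau) \|_q^2 \, d\tau \le e^{CM^4} \| G \|_{\dot H^s}^2.
\]
\end{lemma}
\emph{Proof:} Extend $\chi$ by $\ell^G$ below the graph of $\sigma$. The extension is $C^1$ and solves $\chi_{\tau\tau} - \chi_{\theta\theta} = -1_\Omega \chi^3/\rho^2$ in the part of the strip where $\tau + \theta \le X$, with Dirichlet boundary conditions. By finite speed of propagation, on $\Omega$ we have
\[
\chi(\tau) = \ell^G(\tau) - \int_{-\pi}^{\tau} W(\tau - \tau') \Big( \frac{1_\Omega \chi^3}{\rho^2} \Big)(\tau') \, d\tau', \qquad W(\tau) g = \sum_{n \ge 1} g_n \frac{\sin n\tau}{n} \sin n\theta.
\]
Here $W(\tau) g$ is the free wave generated by $-\sum \frac{g_n}{2n} \cos n\alpha$, so Lemma \ref{free} bounds it in terms of $\| g \|_{H^{s-1}}$. By (\ref{sobolev}) and H\"older's inequality,
\[
\| 1_\Omega \chi^3/\rho^2 \|_{H^{s-1}} \lesssim \| \chi \|_4^2 \| \chi \|_q.
\]
By (\ref{strip}), for a small absolute constant $\kappa$ we may cut $[-\pi,\pi]$ into $O(M^4)$ consecutive intervals $J_k$ with $\int_{J_k} \| \chi \|_4^4 \, d\tau \le \kappa^2$. The numbers $Y_k = (\int_{J_k} \| \chi \|_q^2 \, d\tau)^{1/2}$ are finite, since $\chi/\rho$ is bounded on $\Omega$. The inequalities of Minkowski and Cauchy--Schwarz give
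\[
Y_k \le C \| G \|_{\dot H^s} + C\kappa \sum_{j \le k} Y_j.
\]
If $C\kappa \le \frac12$, then $Y_k \le 2^k C \| G \|_{\dot H^s}$ by induction on $k$, and the lemma follows. $\Box$

\section{A virial identity for the difference of two solutions}
Let $G = G_1 + G_2$, and set
\begin{equation}\label{split}
\chi = r u^{G_2,t_0}, \qquad \phi = r u^{G,t_0} - \chi.
\end{equation}
Then $\phi$ has the same Cauchy data as $\ell^{G_1}$ on the graph of $\sigma$, and
\begin{equation}\label{diff}
\phi_{\tau\tau} - \phi_{\theta\theta} + \frac{\phi^3}{\rho^2} = -Q, \qquad Q = \frac{3\phi^2\chi + 3\phi\chi^2}{\rho^2}.
\end{equation}
Given $N \ge 1$, we use the multiplier $\phi_\tau + h \phi_\theta$, where
\[
h(\theta) = \tfrac12 k(\rho) \cos\theta, \qquad k(\rho) = 1 - (1 + N\rho)^{-1/15}.
\]
Since $k$ is concave and $k(0) = 0$, we have $0 \le \rho k' \le k \le 1$. Thus $|h| \le \frac12$, $h(0) = 0$, and
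\begin{equation}\label{signs}
\aligned
h' &= \tfrac12 k' - \tfrac12 (\rho^2 k' + \rho k) \ge \tfrac12 k' - 1, \\
\Big( \frac{h}{\rho^2} \Big)' &= -\frac{k}{2\rho} + \frac{\rho k' - 2k}{2\rho^3} \cos^2\theta \le 0.
\endaligned
\end{equation}

The energy is measured on the $1$-Lipschitz graphs
\[
\gamma_T(\theta) = \max\{ \sigma(\theta), \min\{ T, X - \theta \} \}, \qquad -\pi \le T \le \pi.
\]
We have $\gamma_{-\pi} = \sigma$, and the region between $\sigma$ and $\gamma_T$ is $\Omega \cap \{ \tau \le T \}$, up to a null set. On the slice $\Omega_T = \{ \theta : (T,\theta) \in \Omega \}$ we have $\gamma_T = T$, and so $\gamma_T' = 0$ almost everywhere there. With $\phi_\pm = \phi_\tau \pm \phi_\theta$, define
\begin{equation}\label{energy}
E(T) = \frac14 \int_0^\pi \Big[ (1+h)(1+\gamma_T') \phi_+^2 + (1-h)(1-\gamma_T') \phi_-^2 + (1 - h\gamma_T') \frac{\phi^4}{\rho^2} \Big] d\theta,
\end{equation}
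where the integrand is evaluated at $\tau = \gamma_T(\theta)$. All three terms are nonnegative.

\begin{theorem}\label{gronwall}
The function $E$ is Lipschitz, and $\| \phi(T) \|_4^4 \lesssim E(T)$. For almost every $T$ such that $E(T) \le N$,
\begin{equation}\label{linear}
E'(T) \le C \Big( 1 + \| \chi(T) \|_6^2 + N^{1/5} \| \chi(T) \|_5^2 \Big) E(T).
\end{equation}
\end{theorem}
\emph{Proof:} Write $K = \frac12(\phi_\tau^2 + \phi_\theta^2)$ and $P = \frac{\phi^4}{4\rho^2}$. Multiplying (\ref{diff}) by $\phi_\tau + h\phi_\theta$ gives
\begin{equation}\label{virial}
\partial_\tau e - \partial_\theta j = -h' K + \Big( \frac{h}{\rho^2} \Big)' \frac{\phi^4}{4} - Q (\phi_\tau + h\phi_\theta),
\end{equation}
where
\[
e = K + P + h \phi_\tau \phi_\theta, \qquad j = \phi_\tau \phi_\theta + h(K - P).
\]
The integrand of $E(T)$, including the factor $\frac14$, equals $e + \gamma_T' j$. Also, $j = 0$ at $\theta = 0$, and $\gamma_T = \sigma$ near $\theta = \pi$. By the divergence theorem, $E(T) - E(-\pi)$ is the integral of the right side of (\ref{virial}) over $\Omega \cap \{ \tau \le T \}$. That right side is bounded on $\Omega$, so $E$ is Lipschitz. By (\ref{signs}) and the inequality $ab \le \frac12 a^2 + \frac12 b^2$, for almost every $T$,
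\begin{equation}\label{derivative}
\aligned
E'(T) &\le \int_{\Omega_T} \Big[ K - \tfrac12 k' K + C K^{1/2} \, \frac{\phi^2 |\chi| + |\phi| \chi^2}{\rho^2} \Big] d\theta \\
&\le C \int_{\Omega_T} \Big[ K + K^{1/2} \, \frac{|\phi| \chi^2}{\rho^2} + \frac{\phi^4 \chi^2}{k' \rho^4} \Big] d\theta.
\endaligned
\end{equation}

Next we record what $E = E(T)$ controls. The function $g(\theta) = \phi(\gamma_T(\theta),\theta)$ vanishes at $0$ and at $\pi$, since it agrees with the restriction of $\ell^{G_1}$ near $\pi$. Its derivative is
\[
g' = \tfrac12 (1 + \gamma_T') \phi_+ - \tfrac12 (1 - \gamma_T') \phi_-.
\]
By convexity, $g'^2 \le \frac12 (1+\gamma_T') \phi_+^2 + \frac12 (1-\gamma_T') \phi_-^2$. Therefore $\int g'^2 + \int g^4/\rho^2 \lesssim E$. Integrating $(g^3)'$ from the endpoint nearest to $\theta$ gives
\[
|g(\theta)|^3 \le 3 \sin\theta \, \Big( \int_0^\pi \frac{g^4}{\rho^2} \Big)^{1/2} \Big( \int_0^\pi g'^2 \Big)^{1/2} \lesssim E \sin\theta.
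\]
Since $\phi(T,\cdot) = g$ on $\Omega_T$, these bounds and (\ref{sobolev}) show that on $\Omega_T$,
\begin{equation}\label{control}
\int_{\Omega_T} K \, d\theta + \| \phi \|_6^2 + \| \phi \|_4^4 \lesssim E, \qquad |\phi/\rho| \lesssim E^{1/3} \rho^{-2/3}.
\end{equation}

By (\ref{control}) and H\"older's inequality, the first two terms in the last line of (\ref{derivative}) are $O(E + E \| \chi \|_6^2)$. For the third term, use
\[
\frac{1}{k'} \lesssim N^{-1} + N^{1/15} \rho^{16/15}.
\]
The contribution of $N^{-1}$ is at most
\[
N^{-1} \| \phi \|_6^4 \| \chi \|_6^2 \lesssim \frac{E}{N} \, E \, \| \chi \|_6^2.
\]
The pointwise bound in (\ref{control}) gives $\rho^{16/15} |\phi/\rho|^{8/5} \lesssim E^{8/15}$. Hence the remaining contribution is at most a constant times
\[
\aligned
N^{1/15} E^{8/15} \int_{\Omega_T} |\phi/\rho|^{12/5} |\chi/\rho|^2 \rho^2 \, d\theta &\le N^{1/15} E^{8/15} \| \phi \|_4^{12/5} \| \chi \|_5^2 \\
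&\lesssim \Big( \frac{E}{N} \Big)^{2/15} E \, N^{1/5} \| \chi \|_5^2.
\endaligned
\]
When $E \le N$, these estimates give (\ref{linear}). $\Box$

\section{Global well-posedness and scattering}
Define
\[
\cM(a) = \sup \big\{ \| u^{G,t_0} \|_{L^4([t_0,\infty) \times \R^3)} : D(G) \le a, \ t_0 \in \R \big\}.
\]
Then $\cM(0) = 0$, and we set $\cM(a) = 0$ for $a < 0$. The following is the inductive step.

\begin{theorem}\label{step}
There are absolute constants $c_0, C_0 > 0$ with the following property. Let $1 \le A \le M$ and $a \le A^2$. Then
\[
\cM(a - c_0 A^{-2}) \le M \quad \Longrightarrow \quad \cM(a) \le \exp_3(C_0 M^4).
\]
\end{theorem}
\emph{Proof:} Let $D(G) \le a$ and $u = u^{G,t_0}$. We may assume that $\| u \|_{L^4([t_0,\infty) \times \R^3)} > 1$. By Corollary \ref{normalize} we may then assume that $4\pi |\hat G(1)|^2 \ge c_0 A^{-2}$, which fixes $c_0$. For $N \ge 1$, let $G_{\le N}$ and $G_{>N}$ be the parts of the Fourier series of $G$ with $|n| \le N$ and $|n| > N$. Apply (\ref{split}) with $G_1 = G_{\le N}$ and $G_2 = G_{>N}$.\medskip

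\noindent \emph{The high frequencies.} For every $N \ge 1$, the modes $n = \pm 1$ are absent from $G_{>N}$, so $D(G_{>N}) \le a - c_0 A^{-2}$. By hypothesis,
\begin{equation}\label{wbound}
\| u^{G_{>N},t_0} \|_{L^4([t_0,\infty) \times \R^3)} \le M.
\end{equation}
Moreover, $\| G_{>N} \|_{\dot H^{1/2}}^2 \le A^2$ and $\| G_{>N} \|_{\dot H^{2/5}}^2 \le N^{-1/5} A^2$. By Lemma \ref{persist}, the coefficient in (\ref{linear}) satisfies
\begin{equation}\label{B}
C \int_{-\pi}^{\pi} \Big( 1 + \| \chi(T) \|_6^2 + N^{1/5} \| \chi(T) \|_5^2 \Big) dT \le B, \qquad B = e^{C_1 M^4},
\end{equation}
for an absolute constant $C_1$. In particular, $B$ does not depend on $N$.\medskip

\noindent \emph{The low frequencies.} Let $0 < \delta \le 1$. By Fubini's theorem,
\[
\int_1^\infty N^{-1/3} \| G_{\le N} \|_{\dot H^{2/3}}^2 \frac{dN}{N} = 3 D(G) \le 3A^2.
\]
Hence there is an $N$ such that
\begin{equation}\label{pigeon}
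1 \le N \le \exp(4A^2/\delta^2), \qquad \| G_{\le N} \|_{\dot H^{2/3}} \le \delta N^{1/6}.
\end{equation}
For this $N$ we also have $\| G_{\le N} \|_{\dot H^1} \le \delta N^{1/2}$.

On the graph of $\sigma$, $\phi_\pm = \pm 2 G_{\le N}'(\sigma(\theta) \pm \theta)$. The functions $\sigma(\theta) \pm \theta$ are monotone, with ranges of length at most $2\pi$. Changing variables, the first two terms of (\ref{energy}) contribute $O(\delta^2 N)$ to $E(-\pi)$. The points $\tau \pm \theta$ are at distance $O(\rho)$ on the circle, so the embeddings $\dot H^1 \subset C^{1/2}$ and $\dot H^{2/3} \subset C^{1/6}$ give, on the graph of $\sigma$,
\[
|\phi| \lesssim \delta \min\{ (N\rho)^{1/2}, (N\rho)^{1/6} \}.
\]
Thus the third term of (\ref{energy}) contributes $O(\delta^4 N)$. Altogether,
\begin{equation}\label{initial}
E(-\pi) \le C_2 \delta^2 N
\end{equation}
for an absolute constant $C_2 \ge 1$.\medskip

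\noindent \emph{The bootstrap.} Choose $\delta^2 = e^{-B}/(2C_2)$, and then choose $N$ as in (\ref{pigeon}). As long as $E \le N$, Gronwall's inequality together with (\ref{linear}), (\ref{B}) and (\ref{initial}) gives
\[
E(T) \le e^B E(-\pi) \le N/2.
\]
By continuity, this holds for all $T \in [-\pi,\pi]$. Therefore $\int_{-\pi}^{\pi} \| \phi(T) \|_4^4 \, dT \lesssim N$. Neither $N$ nor the implicit constant depends on $X$. Letting $X \to \pi$ and using (\ref{strip}) and (\ref{wbound}), we obtain
\[
\| u \|_{L^4([t_0,\infty) \times \R^3)} \le M + C N^{1/4}.
\]
Since $N \le \exp(8 C_2 A^2 e^B)$ and $A \le M$, the right side is at most $\exp_3(C_0 M^4)$. $\Box$\medskip

\noindent \emph{Proof of Theorem \ref{main}:} Let $(u_0,u_1) \in \cH$ be radial, and put $A = 1 + \| u_0 \|_{\dot H^{1/2}} + \| u_1 \|_{\dot H^{-1/2}}$. Let $n = \lceil A^4/c_0 \rceil$. Starting from $\cM(A^2 - n c_0 A^{-2}) = 0 \le A$ and applying Theorem \ref{step} $n$ times, we obtain
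\[
\cM(A^2) \le \exp_m(1), \qquad m \lesssim A^4.
\]

Choose radial Schwartz data converging to $(u_0,u_1)$ in $\cH$, with norms at most $A$. By (\ref{norm}) and time reversal, the corresponding smooth solutions have $L^4(\R \times \R^3)$ norm at most $2\cM(A^2)$. By (b) they form a Cauchy sequence in $L^4(\R \times \R^3)$ and, together with their time derivatives, in $C_b(\R;\cH)$. The limit is a global solution of (\ref{nlw}) with the same $L^4$ bound, which proves (\ref{bound}). Uniqueness and continuous dependence follow from (b), and scattering follows from (c). $\Box$

\end{document}
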